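\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\def\R{\mathbb{R}}
\def\D{\mathrm{d}}
\def\rO{\mathrm{O}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\ve{\varepsilon}
\def\Hess{\operatorname{Hess}}
\def\im{\operatorname{im}}
\def\ip#1{\langle #1\rangle}
\def\tM{\widetilde M}

\begin{document}

\title{Closed conformally flat submanifolds in spheres and Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donaldson and Terng identified conformally flat $n$-submanifolds of $S^{2n-2}$ having $n$ distinct curvature normals, locally, with solutions of a soliton equation. The other local possibility is a channel immersion. We prove a global form of this alternative, with no hypothesis on the normal bundle or on multiplicities. A closed conformally flat $n$-submanifold of $S^{2n-2}$, $n\ge3$, is never of soliton type everywhere, and it is of channel type everywhere if and only if its conformal structure is Kleinian. Thus Cartan's theorem on conformally flat hypersurfaces, which fails locally in $S^4$, holds for closed Kleinian hypersurfaces of $S^4$, and in particular for every conformal immersion of $S^3$. We also show that closed conformally flat submanifolds of codimension $p\le n-3$ are always Kleinian, with $(n-p-1)$-connected universal cover.
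\end{abstract}

\maketitle

\section{Introduction}

An immersion $f:M^n\to S^N$, $n\ge3$, is \emph{conformally flat} if every point has a neighbourhood on which some multiple of the induced metric is flat. The universal cover of $M$ then has a conformal \emph{developing map} $\delta:\tM\to S^n$, unique up to M\"obius transformations. One calls $M$ \emph{Kleinian} if it is conformally equivalent to $\Omega/\Gamma$, where $\Omega\subset S^n$ is a domain and $\Gamma$ is a group of M\"obius transformations acting freely and properly discontinuously on $\Omega$. This is the case whenever $\delta$ is injective.

The local theory goes back to Cartan \cite{Cartan}: for $n\ge4$ a conformally flat hypersurface has a principal curvature of multiplicity at least $n-1$. Moore \cite{Moore77} extended this to codimension $p\le n-3$, where there is a curvature normal of multiplicity at least $n-p$. In codimension $n-2$ the statement breaks down, and a point may have $n$ distinct curvature normals. We call such a point \emph{generic}, and a point with a repeated curvature normal a \emph{channel point}. Generic hypersurfaces in $S^4$ were related to Guichard nets and curved flats by Hertrich-Jeromin \cite{HJ94,HJ96}; see \cite{BHS,Suyama} for later work. Donaldson and Terng \cite{DT} proved that, for all $n$, generic immersions in $S^{2n-2}$ correspond locally to solutions of the $U/K$-system of
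\[U/K=\rO(2n-1,1)/(\rO(n)\times\rO(n-1,1)),\]
together with a null vector in $\R^{n-1,1}$. They obtained a similar correspondence in higher codimension. Dajczer, Onti and Vlachos \cite{DOV} later showed that, for $n\ge4$, a flat normal bundle and a constant number of curvature normals suffice for the existence of line of curvature co-ordinates. These results are local.

The global theory has been developed where generic points cannot occur. Closed conformally flat hypersurfaces of dimension $n\ge4$ were described by do Carmo, Dajczer and Mercuri \cite{CDM}, and Pinkall \cite{Pinkall} showed that they are classical Schottky manifolds. For $p\le n-3$, Moore \cite{Moore77} found a cell decomposition with no cells of dimension strictly between $p$ and $n-p$. In the critical codimension much less is known. Ji and Li \cite{JiLi} derived integral formulae for closed generic hypersurfaces in $\R^4$, leaving their existence undecided. For the related subjects of isometric immersions of round spheres and conformal immersions of closed space forms, see Moore \cite{Moore77b,Moore81,Moore96}.

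We study which side of the alternative of \cite{DT} occurs on a closed submanifold. Let $M^n$ be closed and let $f:M^n\to S^{n+p}$ be conformally flat, with $p\le n-2$. Nothing is assumed about the normal bundle, and the multiplicities may vary from point to point. Our main result, theorem \ref{thm:main}, is the following.
\begin{enumerate}
\item There is at least one channel point. So no closed submanifold is described throughout by the $U/K$-system, and the closed generic hypersurfaces considered in \cite{JiLi} do not exist.
\item \emph{Every} point is a channel point if and only if $M$ is Kleinian, and if and only if $\delta$ is injective.
\item In that case $\tM$ is an $(n-p-1)$-connected domain in $S^n$, on which $f$ satisfies the M\"obius invariant inequality
\[|f(x)-f(y)|^2\le\varphi(x)\varphi(y)\,|x-y|^2,\]
where $\varphi$ is the conformal factor of $f$.
\item For $p\le n-3$ the conditions in (2) always hold.
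\end{enumerate}
For $n=3$ this restores Cartan's theorem for closed Kleinian hypersurfaces in $S^4$. These include all closed conformally flat hypersurfaces with virtually nilpotent fundamental group or non-negative scalar curvature. The bound $p\le n-2$ is sharp. In higher codimension we show that the system of \cite{DT} with a time-like curvature normal yields no closed submanifolds either.

One question is left open. We do not know whether a closed non-Kleinian manifold can be conformally immersed in $S^{2n-2}$. By (1) and (2), such an immersion would have both generic points and channel points.

The proof has two independent parts. The first compares $f$ with $\delta$ through a function of two points, in the spirit of the arguments surveyed in \cite{Brendle}. In a suitable flat chart this function is subaffine in the sense of Harvey and Lawson \cite{HL}, so it obeys a maximum principle, while a generic point would violate the resulting bound. The second part is intrinsic: a closed conformally flat manifold whose Schouten tensor has two positive eigenvalues everywhere has an injective developing map. Schoen and Yau \cite{SY} reach this conclusion from non-negative scalar curvature, and ours allows negative scalar curvature. The idea that enough convex directions let one push paths downwards is familiar from theorems of Lefschetz type, such as those of Gromov \cite{Gromov}. The use of the light-cone and of flat bilinear forms is due to Moore \cite{Moore77}.

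The paper is arranged as follows. Section \ref{sec:lifts} recalls flat lifts and the pointwise alternative, and introduces the two-point function. The maximum principle is in section \ref{sec:klein}, and the injectivity theorem is in section \ref{sec:channel}. In section \ref{sec:UK} we combine them with the co-ordinates of the $U/K$-system to prove the main theorem.

\section{Flat lifts, curvature normals and distances}\label{sec:lifts}

This section is local. We show that generic points are detected by the way in which $f$ distorts chords. Throughout the paper manifolds are connected, maps are smooth, $n\ge3$, and $f:M^n\to S^N$ is a conformally flat immersion of codimension $p=N-n$.

\subsection*{The light-cone model}

Write $(\ ,\ )$ for the Lorentzian form on $\R^{N+1,1}$. Fix a unit time-like vector $t_0$ and view $S^N$ as the unit sphere in $t_0^\perp$. Let $\cL^{N+1,1}$ be the future light-cone, which consists of the positive multiples of the vectors $x+t_0$ with $x\in S^N$. We shall use the following elementary fact:
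\begin{equation}\label{eq:cone}
\begin{gathered}
\text{if $(P,P)\le0$ and $(P,F)<0$ for some $F\in\cL^{N+1,1}$,}\\
\text{then $(P,T)\le0$ for all $T\in\cL^{N+1,1}$.}
\end{gathered}
\end{equation}

A \emph{lift} of $f$ is a map $F=e^u(f+t_0)$. It induces the metric $e^{2u}|\D f|^2$, so each metric in the conformal class is induced by exactly one lift. A \emph{flat lift} is one that induces a flat metric $\ip{\ ,\ }$; these exist locally. In Euclidean co-ordinates the second fundamental form of a flat lift is $\beta(X,Y)=\partial_X\partial_YF$. It takes values in the normal space $N_F$, which is Lorentzian of dimension $p+2$ and contains $F$. Differentiating $(F,F)=0$ twice gives
\begin{equation}\label{eq:betaF}
(\beta(X,Y),F)=-\ip{X,Y}.
\end{equation}
The Gauss equation says that $\beta$ is \emph{flat}: the expression $(\beta(X,Y),\beta(Z,W))$ is symmetric in all four arguments.

Let $N_f$ be the normal space of $f$ in $S^N$, let $\pi$ be the orthogonal projection onto it, and let $\alpha$ be the second fundamental form of $f$. Then
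\begin{equation}\label{eq:alpha}
\alpha=e^{-u}\pi\beta,\qquad N_F\cap F^\perp=N_f\oplus\R F.
\end{equation}

\subsection*{Generic points and channel points}

\begin{defn}
A subspace $E\subset T_xM$ is \emph{umbilic} if there is a normal vector $\eta$ such that $\alpha(X,Y)=\ip{X,Y}\eta$ for all $X\in E$ and $Y\in T_xM$. We call $x$ a \emph{channel point} if $T_xM$ has an umbilic subspace of dimension at least two. We call $x$ \emph{generic} if $\alpha$ is diagonalised by an orthonormal basis $e_1,\ldots,e_n$ and the vectors $\alpha(e_i,e_i)$ are pairwise distinct.
\end{defn}

Neither notion depends on the choice of metric in the conformal class, and no point is of both kinds. An immersion is generic everywhere exactly when it has uniform multiplicity one in the sense of \cite{DT}. The next lemma is essentially Moore's \cite{Moore77,Moore77b} (see also \cite{DTbook}). We include a proof because we need it for $n=3$ and need the causal character of $\beta$.

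\begin{lemm}\label{lemm:alt}
Let $p\le n-2$ and let $F$ be a flat lift. At each point one of the following holds.
\begin{enumerate}
\item[(i)] $p=n-2$, and $\beta(e_i,e_j)=\delta_{ij}v_i$ for an orthonormal basis $e_1,\ldots,e_n$ and an orthogonal basis $v_1,\ldots,v_n$ of $N_F$. One of the $v_i$ is time-like, and the point is generic.
\item[(ii)] There are a null vector $v$ and a subspace $E$ of dimension at least $n-p$ such that $\beta(X,Y)=\ip{X,Y}v$ for all $X\in E$ and all $Y$. The subspace $E$ is umbilic, so the point is a channel point.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $b$ be any flat symmetric bilinear form, and choose $X$ so that $b_X=b(X,\cdot)$ has maximal rank. We claim that
\begin{equation}\label{eq:regular}
b(Y,Z)\in\im b_X\cap(\im b_X)^\perp\qquad\text{for all $Y$ and all $Z\in\ker b_X$.}
\end{equation}
If $b(Y,Z)$ were not in $\im b_X$, then $b_{X+\ve Y}$ would have larger rank for small $\ve\ne0$. Moreover $(b(Y,Z),b(X,W))=(b(X,Z),b(Y,W))=0$ for all $W$. This proves the claim.

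Take $b=\beta$, and suppose first that $\ker\beta_X$ contains a unit vector $Z$. The space in \eqref{eq:regular} is isotropic, so has dimension at most one. It contains $v=\beta(Z,Z)$, and $(v,F)=-1$. Thus $v$ is null and $\beta(Y,Z)\in\R v$ for all $Y$. It follows that
\[(\beta(Y,Y'),v)=(\beta(Y,Z),\beta(Y',Z))=0.\]
Therefore $\beta'=\beta-\ip{\ ,\ }v$ is flat and takes values in $N_F\cap v^\perp\cap F^\perp$, a Euclidean space of dimension $p$. By \eqref{eq:regular} for $b=\beta'$, the kernel $E$ of a map $\beta'_{X'}$ of maximal rank satisfies $\beta'(E,\cdot)=0$. Since $\dim E\ge n-p$, we have (ii).

Suppose now that $\beta_X$ is injective. Then $p=n-2$ and $\beta_X$ is an isomorphism onto $N_F$. Define a commutative product on the tangent space by $\beta(X,Y\cdot Z)=\beta(Y,Z)$. By flatness,
\[(\beta(Y\cdot Z,W),\beta(X,W'))=(\beta(Y,Z),\beta(W,W')).\]
Since $\beta_X$ is onto, $\beta(Y\cdot Z,W)$ is symmetric in $Y,Z,W$. Hence the multiplication operators commute, and by \eqref{eq:betaF} they are self-adjoint. Let $e_1,\ldots,e_n$ be a common orthonormal eigenbasis. For $i\ne j$ the vector $e_i\cdot e_j$ is a multiple of both $e_i$ and $e_j$, so $\beta(e_i,e_j)=0$. The vectors $v_i=\beta(e_i,e_i)$ span $N_F$ and, by flatness, are mutually orthogonal. So they form an orthogonal basis, and one of them is time-like.

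Finally, suppose that $\pi v_i=\pi v_j$ with $i\neq j$. Then $v_i-v_j=cF$ by \eqref{eq:betaF} and \eqref{eq:alpha}. Pairing with a third $v_l$ gives $c=0$, which is absurd. So the point is generic.
\end{proof}

\subsection*{Comparing distances}

Let $\Omega\subset S^n$ be a domain and let $f:\Omega\to S^N$ be a conformal immersion, with $|\D f|^2=\varphi^2g_{S^n}$ and $\varphi>0$. Choose any conformal metric on $\Omega$. Let $F$ and $D$ be the lifts of $f$ and of the inclusion $\Omega\subset S^n$ that induce it. For $x\ne y$ set
\begin{equation}\label{eq:rho}
\rho(x,y)=\frac{(F(x),F(y))}{(D(x),D(y))}=\frac{|f(x)-f(y)|^2}{\varphi(x)\varphi(y)\,|x-y|^2}.
\end{equation}
The first quotient does not depend on the metric, since a change of metric multiplies $F$ and $D$ by the same function. The round metric gives the second quotient, in which distances are chordal. The first quotient also shows that $\rho$ is unchanged by M\"obius transformations of either sphere.

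For a flat lift and a tangent vector $X\ne0$, put
\[q(X)=\frac{(\beta(X,X),\beta(X,X))}{\ip{X,X}}.\]

\begin{lemm}\label{lemm:taylor}
In Euclidean co-ordinates for a flat lift,
\[\rho(x+h,x)=1-\tfrac1{12}\,q(h)+O(|h|^3).\]
In particular $q$ does not depend on the flat lift, and is defined on the tangent bundle of any conformally flat immersion.
\end{lemm}

\begin{proof}
Let $|X|=1$ and $c(s)=F(x+sX)$. Then $(c',c')=1$, so $(c',c'')=0$ and $(c',c''')=-(c'',c'')$. Also $c''(0)=\beta(X,X)$. Since $c$ lies in the light-cone,
\[-2(c(s),c(0))=(c(s)-c(0),c(s)-c(0))=s^2-\tfrac1{12}q(X)s^4+O(s^5),\]
uniformly in $X$. On the other hand $-2(D(x+sX),D(x))=s^2$. This gives the expansion. Consequently, for any curve $\gamma$ with $\gamma'(0)=X\neq0$, the number $q(X)$ is the limit of $12s^{-2}(1-\rho(\gamma(s),\gamma(0)))$ as $s\to0$.
\end{proof}

\begin{defn}
A tangent vector $X\ne0$ is \emph{causal} for $f$ if $q(X)\le0$, and \emph{time-like} for $f$ if $q(X)<0$.
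\end{defn}

By lemma \ref{lemm:alt}, when $p\le n-2$ every tangent space contains a causal vector, and the tangent space at a generic point contains a time-like one.

\section{Kleinian manifolds}\label{sec:klein}

We prove that if there are causal vectors at all points of a closed Kleinian manifold, then there are time-like vectors at none. The codimension is arbitrary in this section, and the basic statement needs no group.

\begin{thm}\label{thm:contract}
Let $\Omega\subset S^n$ be a domain, possibly all of $S^n$, and let $f:\Omega\to S^N$ be a conformal immersion whose conformal factor satisfies $\varphi(x)\to\infty$ as $x\to\partial\Omega$. Suppose that every tangent space contains a causal vector. Then
\begin{equation}\label{eq:contract}
|f(x)-f(y)|^2\le\varphi(x)\varphi(y)\,|x-y|^2\qquad\text{for all }x,y\in\Omega,
\end{equation}
and no tangent vector is time-like.
\end{thm}

\begin{proof}
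Fix $y\in\Omega$ and put $w(x)=\rho(x,y)$. Stereographic projection from $y$ identifies $\Omega\setminus\{y\}$ with an open set $V\subset\R^n$, whose Euclidean metric is $(1-x\cdot y)^{-2}g_{S^n}$. We write $z$ for the Euclidean co-ordinate. The flat lift for this metric is
\[F(x)=\frac{f(x)+t_0}{\varphi(x)(1-x\cdot y)}.\]
So \eqref{eq:rho} reads $w=-(F,T)$, where $T=\varphi(y)^{-1}(f(y)+t_0)$ is a constant vector in $\cL^{N+1,1}$. Hence the Euclidean Hessian of $w$ is
\[\Hess w(X,X)=-(\beta(X,X),T).\]
If $X$ is causal, this is non-negative by \eqref{eq:betaF} and \eqref{eq:cone}. Thus $\Hess w$ is nowhere negative definite.

By lemma \ref{lemm:taylor}, $w(x)\to1$ as $x\to y$. By \eqref{eq:rho} and the bound $|f(x)-f(y)|\le2$, we have $w(x)\to0$ as $x\to\partial\Omega$. Suppose that $\sup w>1$, and choose $c$ with $1<c<\sup w$. Then $\{w\ge c\}$ is a compact subset of $V$. For small $\ve>0$, the maximum of $w+\ve|z|^2$ over this set is attained at a point where $w>c$, and hence at an interior point. There $\Hess w\le-2\ve\ip{\ ,\ }$, a contradiction.

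So $\rho\le1$, which is \eqref{eq:contract}. Lemma \ref{lemm:taylor} now gives $q\ge0$.
\end{proof}

The boundary condition is automatic for compact quotients. This is a standard fact about Kleinian groups.

\begin{lemm}\label{lemm:blowup}
Let $\Omega/\Gamma$ be a closed Kleinian manifold and let $\varphi^2g_{S^n}$ be a $\Gamma$-invariant metric on $\Omega$. Then $\varphi(x)\to\infty$ as $x\to\partial\Omega$.
\end{lemm}

\begin{proof}
Choose a compact set $A\subset\Omega$ with $\Gamma A=\Omega$. Let $x_j\to\partial\Omega$, and write $x_j=\gamma_jz_j$ with $z_j\in A$. It is enough to find a subsequence along which $\varphi(x_j)\to\infty$. We may assume that the $\gamma_j$ are distinct. As $\Gamma$ is discrete, they leave every compact subset of the M\"obius group.

Write each $\gamma_j$ as a dilation composed on both sides with isometries of $S^n$, and pass to a subsequence along which the isometries converge. We obtain points $a,b\in S^n$ such that $|\D\gamma_j|\to0$ locally uniformly on $S^n\setminus\{a\}$, and $\gamma_j^{-1}\to a$ on $S^n\setminus\{b\}$. Applying the second statement to a point of $\Omega\setminus\{b\}$, we see from proper discontinuity that $a\notin\Omega$. So $|\D\gamma_j|\to0$ uniformly on $A$, and $\varphi(x_j)=\varphi(z_j)/|\D\gamma_j(z_j)|\to\infty$.
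\end{proof}

\begin{cor}\label{cor:klein}
Let $M=\Omega/\Gamma$ be a closed Kleinian manifold and let $f:M\to S^N$ be a conformal immersion with a causal vector at every point. Then no tangent vector is time-like, and the pull-back of $f$ to $\Omega$ satisfies \eqref{eq:contract}.
\end{cor}

\begin{proof}
The metric induced on $\Omega$ is $\Gamma$-invariant, so lemma \ref{lemm:blowup} and theorem \ref{thm:contract} apply.
\end{proof}

\section{Channel immersions}\label{sec:channel}

We now go in the other direction, and show that a closed manifold all of whose points are channel points is Kleinian. The argument uses only the induced metric. We normalise the Schouten tensor $S$ of a conformally flat metric $g$ so that the sectional curvature of an orthonormal pair $X,Y$ is
\begin{equation}\label{eq:schouten}
K(X,Y)=S(X,X)+S(Y,Y).
\end{equation}
Since $n\ge3$, this identity determines $S$.

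\begin{thm}\label{thm:liouville}
Let $(M^n,g)$ be a closed conformally flat manifold whose Schouten tensor has at least $m\ge2$ positive eigenvalues at every point. Then the developing map $\delta:\tM\to S^n$ is injective, and $\tM$ is $(m-1)$-connected.
\end{thm}

We study a function on $\tM$ whose zero set is a fibre of $\delta$, and show that a path joining two zeros can be pushed down indefinitely. Since $\tM$ need not be compact, the push must be uniform.

\subsection*{Height functions}

Let $D:\tM\to\cL^{n+1,1}$ be the lift of $\delta$ that induces $g$. Let $\hat D$ be the null normal field with $(D,\hat D)=-1$. Then
\begin{equation}\label{eq:structure}
\Hess D=g\,\hat D-S\,D,\qquad \D\hat D=-\D D\circ S.
\end{equation}
Indeed, the coefficient of $\hat D$ comes from differentiating $(D,D)=0$ twice, and the Gauss equation and \eqref{eq:schouten} identify the coefficient of $D$. The second equation follows from the first, as $\D\hat D$ is orthogonal to $D$ and $\hat D$.

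Fix $y\in S^n$, let $T=y+t_0$, and set
\[k=-(D,T)\ge0,\qquad \mu=-(\hat D,T)\ge0.\]
The zeros of $k$ are the points of $\delta^{-1}(y)$. We have $T=\mu D+k\hat D-\D D(\nabla k)$. Thus \eqref{eq:structure} and $(T,T)=0$ give
\begin{equation}\label{eq:k}
\Hess k=\mu g-kS,\qquad \D\mu=-\D k\circ S,\qquad |\nabla k|^2=2k\mu.
\end{equation}
Since $T\ne0$, the function $H=k+\mu$ is positive. In particular each zero of $k$ is a non-degenerate minimum.

By compactness of $M$ we can fix $\sigma\in(0,1]$ such that $S$ has two eigenvalues greater than $\sigma$ at every point. Below, $C$ denotes constants that depend only on $(M,g)$. Put $\nu=k/H\in[0,1]$.

\begin{lemm}\label{lemm:step}
Let $X\in T_x\tM$ be a unit vector with $S(X,X)>\sigma$. For $0<r\le\frac12$ set
\[Y=r\sqrt\nu\,X-r^2\,\frac{\nabla k}H.\]
Then, with all quantities on the right evaluated at $x$,
\[k(\exp_xY)\le\bigl(1-\tfrac12\sigma r^2+Cr^3\bigr)k+r\sqrt\nu\,\D k(X).\]
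\end{lemm}

\begin{proof}
The tensors $S$ and $\nabla S$ are bounded on $\tM$. By \eqref{eq:k}, each of $|\nabla k|$, $|\nabla H|$, $|\Hess k|$ and $|\nabla\Hess k|$ is therefore at most $CH$. In particular $H$ changes by a bounded factor along geodesics of length at most one. Taylor's formula gives, for $|Y|\le1$,
\[k(\exp_xY)\le k+\D k(Y)+\tfrac12\Hess k(Y,Y)+CH|Y|^3.\]
Now $|\nabla k|^2/H^2=2\nu(1-\nu)$, so $|Y|\le2r\sqrt\nu\le1$. Using $H\nu=k$ and $\nu\mu=k(1-\nu)$, we find
\begin{align*}
\D k(Y)&=r\sqrt\nu\,\D k(X)-2r^2k(1-\nu),\\
\Hess k(Y,Y)&\le r^2\nu\bigl(\mu-kS(X,X)\bigr)+Cr^3H\nu\le r^2k(1-\nu-\sigma\nu)+Cr^3k,\\
H|Y|^3&\le8r^3k.
\end{align*}
Add these, and observe that $\frac32(1-\nu)+\frac12\sigma\nu\ge\frac12\sigma$.
\end{proof}

\subsection*{Pushing paths down}

\begin{lemm}\label{lemm:push}
There is a constant $\theta<1$ with the following property. If $\gamma$ is a path between two zeros of $k$ and $h=\max_\gamma k>0$, then the same zeros are joined by a path on which $k\le\theta h$.
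\end{lemm}

\begin{proof}
Let $C$ be the constant of lemma \ref{lemm:step}, and fix $r\in(0,\frac12]$ with $(C+1)r\le\sigma/4$. Parameterise $\gamma$ by $[0,1]$. Let $\cO$ be the set of triples $(\tau,P,X)$ such that
\begin{itemize}
\item $\tau\in[0,1]$, and $P\subset T_{\gamma(\tau)}\tM$ is a $2$-plane on which $S-\sigma g$ is positive definite;
\item $X\in P$ is a unit vector with $\D k(X)<r^2h$.
\end{itemize}
This is an open subset of a bundle of compact manifolds over $[0,1]$. We claim that it is connected.

For fixed $(\tau,P)$, the admissible $X$ form a non-empty arc or the whole circle, since $r^2h>0$. For fixed $\tau$, split the tangent space orthogonally as $V_+\oplus V_-$, where $V_+$ is spanned by the eigenvectors of $S$ with eigenvalue greater than $\sigma$. As $s$ decreases from $1$ to $0$, the maps $X_++X_-\mapsto X_++sX_-$ deform any admissible plane, through admissible planes, into a plane in $V_+$. Since $\dim V_+\ge2$, the unoriented $2$-planes in $V_+$ form a non-empty connected set. Thus the two projections $(\tau,P,X)\mapsto(\tau,P)\mapsto\tau$ are open maps with non-empty connected fibres. The claim follows, and $\cO$ is even path-connected.

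Choose a path $s\mapsto(\tau(s),P(s),X(s))$ in $\cO$ with $\tau(0)=0$ and $\tau(1)=1$. Let $Y(s)$ be the vector that lemma \ref{lemm:step} associates to $X(s)$, and put
\[\tilde\gamma(s)=\exp_{\gamma(\tau(s))}Y(s).\]
This path is continuous. It has the same end points as $\gamma$, because $Y$ vanishes at the zeros of $k$. By lemma \ref{lemm:step},
\[k(\tilde\gamma(s))\le\bigl(1-\tfrac12\sigma r^2+Cr^3\bigr)h+r^3h\le\bigl(1-\tfrac14\sigma r^2\bigr)h.\qedhere\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:liouville}]
Suppose that $\delta(x_0)=\delta(x_1)=y$ with $x_0\ne x_1$. As $x_0$ is an isolated zero of $k$, there is a small sphere about $x_0$, separating it from $x_1$, on which $k\ge c>0$. Every path from $x_0$ to $x_1$ therefore has $\max k\ge c$. Repeated use of lemma \ref{lemm:push} contradicts this, so $\delta$ is injective.

We may now identify $\tM$ with a domain $\Omega\subset S^n$, on which the deck group acts by M\"obius transformations. Write $g=\varphi^2g_{S^n}$ and choose $y\in\Omega$. Then $k(x)=\varphi(x)(1-x\cdot y)$ is proper on $\Omega$ by lemma \ref{lemm:blowup}. Its only zero is the non-degenerate minimum $y$. At any other critical point \eqref{eq:k} gives $\mu=0$, so $\Hess k=-kS$ has at least $m$ negative eigenvalues.

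These conditions are open on $2$-jets. Hence a Morse function sufficiently close to $k$ in the Whitney $C^2$ topology is proper and bounded below, has one critical point of index $0$, and has all its other critical points of index at least $m$. So $\Omega$ has the homotopy type of a cell complex with one vertex and no other cells of dimension less than $m$.
\end{proof}

\subsection*{Umbilic subspaces}

\begin{thm}\label{thm:channel}
Let $M^n$ be closed and let $f:M^n\to S^N$ be a conformally flat immersion of any codimension. Suppose that every tangent space has an umbilic subspace of dimension at least $m\ge2$. Then $\delta$ is injective, $\tM$ is $(m-1)$-connected, and $f$ satisfies \eqref{eq:contract} on $\delta(\tM)$.
\end{thm}

\begin{proof}
Give $M$ the induced metric, and let $E$ be umbilic with normal vector $\eta$. Take orthonormal $X,Y\in E$ and a unit vector $Z$ orthogonal to both. The Gauss equation gives
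\[K(X,Y)=1+|\eta|^2,\qquad K(X,Z)=1+\ip{\eta,\alpha(Z,Z)}=K(Y,Z).\]
By \eqref{eq:schouten}, $S(X,X)=S(Y,Y)=\frac12(1+|\eta|^2)$. So $S$ is positive definite on $E$, and theorem \ref{thm:liouville} applies.

Now take $X,Y\in E$ orthonormal for a flat lift. By \eqref{eq:betaF} and \eqref{eq:alpha}, both $\beta(X,Y)$ and $\beta(X,X)-\beta(Y,Y)$ are multiples of $F$, and so are null. By flatness, $\beta(X,X)$ and $\beta(Y,Y)$ are then orthogonal, and $q(X)+q(Y)=0$. Thus $X$ or $Y$ is causal, and corollary \ref{cor:klein} gives \eqref{eq:contract}.
\end{proof}

\begin{rem}
Theorem \ref{thm:liouville} is false for $m=1$. The product of a circle with a closed hyperbolic $(n-1)$-manifold has Schouten eigenvalues $(\frac12,-\frac12,\ldots,-\frac12)$, and its developing map is an infinite covering of $S^n\setminus S^{n-2}$.
\end{rem}

\section{Closed submanifolds and the \texorpdfstring{$U/K$}{U/K}-system}\label{sec:UK}

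We first show that the immersions which \cite{DT} constructs from the $U/K$-system never close up, and then prove the main theorem. We quote two results on developing maps in dimension $n\ge3$.

\begin{description}
\item[Nilpotent holonomy] A closed conformally flat manifold with virtually nilpotent fundamental group is finitely and conformally covered by the round sphere, a flat torus or a Hopf manifold (Goldman \cite{Goldman}; the abelian case is due to Kuiper \cite{Kuiper}). In particular its developing map is injective.
\item[Scalar curvature] A complete conformally flat manifold of non-negative scalar curvature has an injective developing map (Schoen--Yau \cite{SY}, completed in \cite{LUY,CL}). We use this only in corollary \ref{cor:cartan}.
\end{description}

Say that $f:M^n\to S^N$ is of \emph{time-like type} if near each point it has a flat lift with flat normal bundle and a time-like curvature normal. That is, at each point of the chart $\beta(e_i,e_j)=\delta_{ij}v_i$ for an orthonormal basis $e_i$, and some $v_i$ is time-like. For $N=2n-2$ this means, by lemma \ref{lemm:alt}, that every point is generic. For larger $N$ the class contains the immersions that arise in \cite[\S4]{DT} from the system defined by the subalgebra $\mathfrak a_-$.

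\begin{thm}\label{thm:noclosed}
No closed manifold has a conformally flat immersion of time-like type, in any codimension.
\end{thm}

\begin{proof}
Suppose that $f$ is such an immersion. The $v_i$ are mutually orthogonal by flatness, and non-zero by \eqref{eq:betaF}. One of them is time-like, so the others are space-like. As at the end of the proof of lemma \ref{lemm:alt}, the vectors $\pi v_i$ are distinct. Hence the lines $\R e_i$ are smooth and depend only on $f$. Let $\omega_i$ be the coframe dual to $e_i$, and put
\[\theta_i=|q(e_i)|^{1/2}\omega_i=|(v_i,v_i)|^{1/2}\omega_i.\]
By lemma \ref{lemm:taylor}, and since $q$ is homogeneous of degree two, the $\theta_i$ do not depend on the flat lift, up to sign and order.

These forms are the differentials of the co-ordinates of the $U/K$-system, and we recall from \cite{DT} why they are closed. Identify $e_i$ with $\D F(e_i)$. Put $u_i=v_i/|(v_i,v_i)|^{1/2}$ and $\epsilon_i=(u_i,u_i)$. The normal part of $\D e_i$ is $\theta_iu_i$, so $\theta_i=\epsilon_i(u_i,\D e_i)$, and the tangential part of $\D u_i$ is $-\epsilon_i\theta_ie_i$. Since $(\D e_i,e_i)=0=(\D u_i,u_i)$, neither the tangential nor the normal parts contribute to $\D\theta_i=\epsilon_i(\D u_i\wedge\D e_i)$. Thus $\D\theta_i=0$.

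A finite cover $M'$ of $M$ therefore has a global coframe of closed $1$-forms. The dual vector fields commute and are complete, so they define a transitive, locally free action of $\R^n$ on $M'$. Hence $M'$ is a torus and $\pi_1(M)$ is virtually abelian. By the first result quoted above, $M$ is Kleinian. But $f$ has a time-like vector at every point, which contradicts corollary \ref{cor:klein}.
\end{proof}

\begin{thm}\label{thm:main}
Let $M^n$ be closed, $n\ge3$, and let $f:M^n\to S^{n+p}$ be a conformally flat immersion with $p\le n-2$.
\begin{enumerate}
\item $f$ has at least one channel point.
\item The following are equivalent:
\begin{enumerate}
\item $M$ is Kleinian;
\item $f$ has no generic point;
\item every tangent space has an umbilic subspace of dimension at least $n-p$;
\item the developing map $\delta:\tM\to S^n$ is injective.
\end{enumerate}
\item If these conditions hold, then $\tM$ is $(n-p-1)$-connected, so that $\pi_j(M)=0$ for $2\le j\le n-p-1$, and $f$ satisfies \eqref{eq:contract} on $\delta(\tM)$.
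\item If $p\le n-3$, then these conditions always hold.
\end{enumerate}
\end{thm}

\begin{proof}
If there were no channel point, then case (i) of lemma \ref{lemm:alt} would hold everywhere, and $f$ would be of time-like type. Theorem \ref{thm:noclosed} excludes this, which proves (1).

Assume (a). By lemma \ref{lemm:alt} every tangent space contains a causal vector, so by corollary \ref{cor:klein} none contains a time-like vector. Hence case (i) of lemma \ref{lemm:alt} never occurs, and (b) holds. The same lemma shows that (b) implies (c). Theorem \ref{thm:channel} with $m=n-p$ shows that (c) implies (d), and also gives (3). If (d) holds, then $M$ is the quotient of the domain $\delta(\tM)$ by the deck group, which acts by M\"obius transformations. This is (a).

For (4), note that case (i) of lemma \ref{lemm:alt} requires $p=n-2$.
\end{proof}

\begin{cor}\label{cor:cartan}
Let $f:M^n\to S^{2n-2}$ be a conformally flat immersion of a closed manifold. Suppose that $M$ is Kleinian, or that $\pi_1(M)$ is virtually nilpotent, or that the conformal class contains a metric of non-negative scalar curvature. Then every point is a channel point. In particular, for $n=3$, the hypersurface $f:M^3\to S^4$ has at most two distinct principal curvatures at every point.
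\end{cor}

\begin{proof}
In the last two cases $\delta$ is injective by the results quoted above. Apply theorem \ref{thm:main}.
\end{proof}

\begin{rems}
\leavevmode
\begin{enumerate}
\item The Cartan--K\"ahler theorem and the dressing action produce infinite-dimensional families of generic germs in $S^{2n-2}$ \cite{DT}. By theorem \ref{thm:main}, none of these germs extends to a conformally flat immersion of a closed Kleinian manifold, even if the extension is only smooth and its multiplicities are allowed to change.
\item The bound on the codimension is sharp. The Clifford torus $T^n\subset S^{2n-1}$ is closed, Kleinian and generic at every point. Its flat lift has only space-like curvature normals, in agreement with theorem \ref{thm:noclosed}. The proof of that theorem shows in passing that a flat torus has no conformal immersion in $S^{2n-2}$. We claim no novelty for this special case; compare \cite{Moore81}.
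\item Compactness cannot simply be dropped. The cone in $\R^4$ over the Clifford torus in $S^3$ is conformal to the flat manifold $\R\times T^2$, and is generic at every point. Theorem \ref{thm:contract} gives a condition at the boundary that can replace compactness.
\item The Kleinian hypothesis enters theorem \ref{thm:contract} at one place. If $\delta$ is not injective, then $\rho(\cdot,y)$ may have poles at the other points of $\tM$ lying over $\delta(y)$, and the maximum principle gives no bound. This is why the non-Kleinian case remains open in codimension $n-2$.
\end{enumerate}
\end{rems}

\end{document}
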